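# An elementary proof of the boundedness criterion for Bergman-type projections on generalized Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bommier-Hato, Engliš and Youssfi on the $L^p$–$L^q$ boundedness of the projections associated with the weights $e^{-\beta|z|^{2m}}$ on $\mathbb C^n$. The proof covers all $m>0$ at once, so it includes the cases settled later by Cascante, Fàbrega and Pascuas. The complex asymptotics of Mittag-Leffler functions are replaced by the arithmetic–geometric mean inequality, applied to neighbouring Taylor coefficients of the kernel.

## 1. Introduction

Fix $n\ge1$ and $m>0$. Put $\varphi(z)=|z|^{2m}$ and $L^p_\alpha=L^p(\mathbb C^n,e^{-\alpha\varphi}dz)$. For $\beta>0$, let $P_\beta$ be the orthogonal projection of $L^2_\beta$ onto its subspace of entire functions. We call $P_\beta:L^p_\alpha\to L^q_\gamma$ *bounded* if $\|P_\beta f\|_{L^q_\gamma}\le C\|f\|_{L^p_\alpha}$ for all $f\in L^2_\beta\cap L^p_\alpha$.

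**Theorem.** *Let $\alpha\in\mathbb R$, $\beta,\gamma>0$ and $1\le p,q<\infty$, and set*
$$c=\frac{4\gamma}{\beta^2q}\Big(\beta-\frac\alpha p\Big).$$
*Then $P_\beta:L^p_\alpha\to L^q_\gamma$ is bounded if and only if one of the following holds:*

* *(a) $c>1$;*
* *(b) $c=1$ and $p=q$;*
* *(c) $c=1$, $p<q$ and $m\le1$.*

In the notation of [1], $c=q_{\max}/q$. Thus the case $m\le 1$ is Theorem 1 of [1], and the case $\frac{2n}{2n-1}<m<2$ is Theorem 2 of [1].

### Previous work

For $m=1$ the subject goes back to Janson, Peetre and Rochberg [5] and to Dostanić and Zhu [3]. See Fang and Tien [4] for mixed norms when $m=n=1$. Bommier-Hato, Engliš and Youssfi [1] proved the Theorem except for some cases with $c=1$, $p\ne q$ and $m>1$. Cascante, Fàbrega and Pascuas [2] settled those cases. For $m\ge1$ they also treated polynomial weight factors and infinite exponents, which we do not consider.

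The main difficulty is a sharp $L^1$ bound for the reproducing kernel, Lemma 3 below. Both [1] and [2] derive it from the asymptotic expansions, in complex sectors, of the $(n-1)$-st derivative of a Mittag-Leffler function, followed by several Laplace-type integral estimates. Liu, Wang and Zeng [6] recently obtained kernel bounds and projection estimates for a much larger class of weights. Their route uses Hörmander's $\bar\partial$ estimates, a regularization of the weight and the inversion of a Toeplitz operator.

### What is new

The statement is known, and our contribution is the proof. It makes two simplifications.

1. **The kernel bound.** All the cancellation needed comes from a one-sided bound on the second differences of the Taylor coefficients (Lemma 2). After that we only integrate positive power series term by term, and the dimension cancels out. The argument needs no complex asymptotics, no $\bar\partial$ theory and no case distinction in $m$ or $n$.
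2. **Necessity.** One test with random polynomials shows that $c\ge1$, and that $p\le q$ if $c=1$. Duality and Hölder's inequality give the remaining condition. This replaces the parameter optimization and the refined Stirling computations of [1, §§4, 6]. It also avoids the two-sided $L^p$ estimates of the kernel used in [2].

We use no result from [1]–[6]. Apart from textbook measure theory and Hilbert space theory, we need only two facts about the Gamma function. The first is Stirling's formula: for fixed $a>0$,
$$\Gamma(s+a)\asymp(1+s)^{a-1/2}(s/e)^s\qquad(s\ge0).$$
The second is
$$0<(\log\Gamma)''(x)=\sum_{j\ge0}(x+j)^{-2}\le x^{-1}+x^{-2}\qquad(x>0).$$

Several of the tools have a history. The rescaling in §4 is a one-step form of [1, §3]. Bounding a trigonometric series by the second differences of its coefficients is classical [9, Ch. V]. Random test functions for embeddings go back to Luecking [7] and are also used in [2]. Our Gaussian averaging is the argument of Marcinkiewicz and Zygmund [8].

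**Notation.** We write $\|\cdot\|_p$ for the unweighted $L^p(\mathbb C^n)$ norm and $p'$ for the conjugate exponent. Constants in $\lesssim$ and $\asymp$ depend only on fixed parameters. Any power with exponent $s=0$, such as $(ex/s)^s$, is read as $1$.

## 2. The kernel and its size

For $t\ge0$ and $\lambda>0$,
$$\int_{\mathbb C^n}|w_1|^{2t}e^{-\lambda\varphi(w)}dw=\lambda^{-(t+n)/m}M(t),\qquad M(t):=\frac{\pi^n}{m}\,\frac{\Gamma(t+1)\,\Gamma(\frac{t+n}m)}{\Gamma(t+n)}.\tag{1}$$
Indeed, in polar coordinates the integral is $m^{-1}\lambda^{-(t+n)/m}\Gamma(\frac{t+n}{m})$ times a factor independent of $m$ and $\lambda$. That factor is determined by the case $m=\lambda=1$, where Fubini's theorem gives the value $\pi^n\Gamma(t+1)$.

The two facts about $\Gamma$ show that, for $s,t\ge0$ and some constant $A\ge1$,
$$M(ms)\asymp(1+s)^{\frac12-n+\frac nm}(s/e)^s,\tag{2}$$
$$(\log M)''(t)\le \frac A{t+1}.\tag{3}$$

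The monomials form an orthogonal basis of the range of $P_\beta$. Hence its reproducing kernel is
$$\beta^{n/m}H\big(\beta^{1/m}\langle z,w\rangle\big),\qquad\text{where } H(\zeta):=\sum_{k\ge0}\frac{\zeta^k}{M(k)}.$$
To check this, use unitary invariance to assume $z=(r,0,\dots,0)$. Then only the powers of $w_1$ contribute, and their norms are given by (1).

Define
$$\kappa(z,w)=H(\langle z,w\rangle)\,e^{-\varphi(z)/2-\varphi(w)/2},\qquad Tg(z)=\int_{\mathbb C^n}\kappa(z,w)g(w)\,dw.$$
Then $T$ is the orthogonal projection of $L^2(\mathbb C^n)$ onto the subspace of functions $Fe^{-\varphi/2}$ with $F$ entire. Also $|\kappa(z,w)|=|\kappa(w,z)|$.

The following lemma estimates every positive series that we shall meet.

**Lemma 1.** *Fix $h>0$ and $b\in\mathbb R$. Then, for $x\ge0$,*
$$\sum_{s\in\{0,h,2h,\dots\}}(1+s)^b\Big(\frac{ex}s\Big)^s\asymp(1+x)^{b+1/2}e^x.$$

*Proof.* The sum is at least $1$ and increases with $x$, so we may assume that $x$ is large. The inequality $\log y\le y-1$, used with $y=s/x$ and with $y=\sqrt{x/s}$, gives
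$$e^{-(s-x)^2/x}\le e^{-x}(ex/s)^s\le e^{-(\sqrt s-\sqrt x)^2}.$$
There are $\asymp\sqrt x$ terms with $|s-x|\le\sqrt x$, and they give the lower bound.

For an integer $j\ge1$, there are $O(j^2\sqrt x)$ terms with $j-1\le|\sqrt s-\sqrt x|<j$. For these terms, $(1+s)/(1+x)$ and its reciprocal are at most $3j^2$. They therefore contribute $\lesssim j^{2+2|b|}e^{-(j-1)^2}x^{b+1/2}e^x$. Summing over $j$ gives the upper bound. ∎

Put $k=ms$ in the series for $H$. By (2) and Lemma 1 with $x=R^m$,
$$H(R)\asymp(1+R)^{n(m-1)}e^{R^m}\qquad(R\ge0).$$
Since $H$ has positive coefficients, $|H(\langle z,w\rangle)|\le H(|z||w|)$. Hence
$$|\kappa(z,w)|\lesssim(1+|z||w|)^{n(m-1)}e^{-(|z|^m-|w|^m)^2/2},\qquad \kappa(z,z)\asymp(1+|z|^2)^{n(m-1)}.\tag{4}$$

## 3. The $L^1$ bound

For $j=0,1$ and $R\ge 0$, let
$$H_j(R)=\sum_{k\ge0}\frac{R^k}{(k+1)^jM(k)}.$$

**Lemma 2.** *For $R\ge0$,*
$$\int_{-\pi}^{\pi}|H(Re^{i\theta})|\,d\theta\lesssim\sqrt{H_0(R)H_1(R)}.$$

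*Proof.* Let $b_k=R^k/M(k)$ for $k\ge0$ and $b_k=0$ for $k<0$. Put $d_k=2b_k-b_{k-1}-b_{k+1}$. Then
$$(2-2\cos\theta)\,H(Re^{i\theta})=\sum_{k\in\mathbb Z}d_ke^{ik\theta}.\tag{5}$$
Taking $\theta=0$ shows that $\sum d_k=0$. Hence $\sum|d_k|=2\sum\max(d_k,0)$, and it suffices to bound $d_k$ from above.

Let $k\ge1$. By (3), we have $(\log M)''\le A/k$ on $[k-1,k+1]$, so $M(k-1)M(k+1)\le e^{A/k}M(k)^2$. The arithmetic–geometric mean inequality now gives
$$d_k\le2b_k-2\sqrt{b_{k-1}b_{k+1}}\le2b_k\big(1-e^{-A/(2k)}\big)\le\frac{2A\,b_k}{k+1}.$$
The bound $d_k\le 2Ab_k/(k+1)$ also holds for $k=0$, because $A\ge1$. For $k<0$ we have $d_k\le0$. Therefore $\sum|d_k|\le4AH_1(R)$.

On $[-\pi,\pi]$ we have $2-2\cos\theta\ge4\theta^2/\pi^2$. So (5) and the trivial bound give
$$|H(Re^{i\theta})|\le\min\big(H_0(R),\ \pi^2AH_1(R)\,\theta^{-2}\big).$$
To finish, use $\int_{\mathbb R}\min(a,b\theta^{-2})\,d\theta=4\sqrt{ab}$. ∎

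**Lemma 3.** $\displaystyle\sup_z\int_{\mathbb C^n}|\kappa(z,w)|\,dw<\infty$.

*Proof.* By unitary invariance, assume $z=(r,0,\dots,0)$ with $r\ge0$, and put $x=\varphi(z)$. Average over the rotations $w\mapsto e^{i\theta}w$, then apply Lemma 2 and the Cauchy–Schwarz inequality. This gives
$$\int|H(r\overline{w}_1)|\,e^{-\varphi(w)/2}dw\lesssim\sqrt{J_0J_1},\qquad\text{where } J_j:=\int H_j(r|w_1|)\,e^{-\varphi(w)/2}dw.$$
Integrate $J_j$ term by term using (1), and put $k=2ms$. Then $r^k=x^s$, and (2) gives $M(k/2)/M(k)\asymp(e/(4s))^s$. By Lemma 1,
$$J_j=\sum_{k\ge0}\frac{2^{(k/2+n)/m}\,r^k}{(k+1)^j}\,\frac{M(k/2)}{M(k)}\asymp\sum_s(1+s)^{-j}\Big(\frac{ex}{2s}\Big)^s\asymp(1+x)^{\frac12-j}e^{x/2}.$$
The powers of $1+x$ cancel in the product $J_0J_1$. Thus $\sqrt{J_0J_1}\asymp e^{\varphi(z)/2}$, which proves the lemma. ∎

## 4. Proof of the Theorem

### Rescaling

Let $W=e^{(c-1)\varphi/2}$. We claim that $P_\beta:L^p_\alpha\to L^q_\gamma$ is bounded if and only if
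$$\|Tg\|_q\lesssim\|Wg\|_p\qquad\text{for all } g\in L^2(\mathbb C^n).\tag{6}$$

For either inequality it suffices to consider bounded functions of compact support. Indeed, the truncations of a square-integrable function converge to it in the relevant $L^2$ space. Their projections then converge pointwise, and Fatou's lemma applies.

Choose $\rho,\tau>0$ with $\rho^{2m}=q/(2\gamma)$ and $\tau^{2m}=2\gamma/(q\beta^2)$. Then
$$\beta^{1/m}\rho\tau=1,\qquad \frac\gamma q\,\rho^{2m}=\frac12,\qquad\Big(\beta-\frac\alpha p\Big)\tau^{2m}=\frac c2 .$$
The substitution $g(w)=f(\tau w)\,e^{-\beta\varphi(\tau w)+\varphi(w)/2}$ is a bijection on the bounded functions of compact support. The three identities give, in turn,
$$P_\beta f(\rho z)=C_1e^{\varphi(z)/2}Tg(z),\qquad\|P_\beta f\|_{L^q_\gamma}=C_2\|Tg\|_q,\qquad\|f\|_{L^p_\alpha}=C_3\|Wg\|_p,$$
with positive constants $C_i$ independent of $f$. This proves the claim for every real value of $c$.

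### Sufficiency

Suppose $c>1$. The quadratic form $(x-y)^2+(c-1)y^2$ is positive definite. So (4) gives
$$|\kappa(z,w)|/W(w)\lesssim e^{-\delta\varphi(z)}e^{-\delta\varphi(w)}$$
for some $\delta>0$. Hölder's inequality yields $|Tg|\lesssim\|Wg\|_p\,e^{-\delta\varphi}$, and (6) follows. This is case (a).

Suppose $c=1$, so that $W=1$. By Hölder's inequality and Lemma 3,
$$|Tg(z)|^p\lesssim\int|\kappa(z,w)|\,|g(w)|^p\,dw.\tag{7}$$
Integrating in $z$ and using Lemma 3 again gives $\|Tg\|_p\lesssim\|g\|_p$. This is case (b).

If also $m\le1$, then $\kappa$ is bounded by (4), so (7) gives $\|Tg\|_\infty\lesssim\|g\|_p$. For $q>p$ we obtain
$$\|Tg\|_q\le\|Tg\|_p^{p/q}\|Tg\|_\infty^{1-p/q}\lesssim\|g\|_p.$$
This is case (c).

### Necessity

Assume (6).

**Step 1: $c\ge1$, and if $c=1$ then $p\le q$.**

Let $0\le\varepsilon<\frac12$. Apply Lemma 1 with $h=1/m$, $b=-\frac12$ and $x=(1-2\varepsilon)\varphi(z)$. The sum is a power series in $|z|^2=\sum_i|z_i|^2$ with positive coefficients. Expanding it, we obtain numbers $a_\nu=a_\nu(\varepsilon)>0$ such that
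$$\sum_\nu a_\nu^2\,|z^\nu|^2\asymp e^{(1-2\varepsilon)\varphi(z)},$$
uniformly in $z$ and $\varepsilon$.

Let $\xi_\nu$ be independent standard complex Gaussian variables, and put
$$g(z)=e^{-\varphi(z)/2}\sum_{|\nu|\le N}\xi_\nu a_\nu z^\nu,\qquad\sigma_N(z)^2=e^{-\varphi(z)}\sum_{|\nu|\le N}a_\nu^2\,|z^\nu|^2.$$
Then $Tg=g$. For each $z$, the variable $g(z)$ has the same distribution as $\sigma_N(z)\xi_0$. By Minkowski's inequality, (6), Jensen's inequality and Fubini's theorem,
$$\|\sigma_N\|_q\asymp\big\|\mathbb E|g|\big\|_q\le\mathbb E\|g\|_q\lesssim\mathbb E\|Wg\|_p\le\big(\mathbb E\|Wg\|_p^p\big)^{1/p}\asymp\|W\sigma_N\|_p .$$
As $N\to\infty$, $\sigma_N$ increases to a function comparable to $e^{-\varepsilon\varphi}$. By monotone convergence,
$$\|e^{-\varepsilon\varphi}\|_q\lesssim\|We^{-\varepsilon\varphi}\|_p\qquad\text{uniformly for }0\le\varepsilon<\tfrac12.\tag{8}$$

If $c<1$, take $\varepsilon=0$. The left side of (8) is infinite and the right side is finite, a contradiction.

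If $c=1$, scaling turns (8) into $\varepsilon^{-n/(mq)}\lesssim\varepsilon^{-n/(mp)}$ for $0<\varepsilon<\frac12$. Letting $\varepsilon\to0$ gives $p\le q$.

This already completes the proof for $m\le1$.

**Step 2: if $c=1$ and $p<q$, then $m\le1$.**

Since $T$ is self-adjoint and $W=1$, inequality (6) also holds with $(p,q)$ replaced by $(q',p')$. We have $q'<p'$, and at least one of $q$ and $p'$ exceeds $2$. So we may assume $2<q\le\infty$.

Fix $z$ and let $u=\kappa(\cdot,z)$. By the reproducing property, $Tu=u$ and $\|u\|_2^2=\kappa(z,z)$. Moreover $\|u\|_1\lesssim1$ by Lemma 3, and $\|u\|_q<\infty$ by (4).

Define $\eta\in(0,1]$ by $1/p=\eta+(1-\eta)/q$. By (6) and Hölder's inequality,
$$\|u\|_q\lesssim\|u\|_p\le\|u\|_1^{\eta}\|u\|_q^{1-\eta}.$$
Hence $\|u\|_q\lesssim\|u\|_1\lesssim1$. Since $1<2<q$, it follows that $\kappa(z,z)=\|u\|_2^2\lesssim1$, uniformly in $z$. By (4), this forces $m\le1$.

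Steps 1 and 2 show that (6) implies (a), (b) or (c). The Theorem is proved. ∎

**Remark.** The sufficiency proof uses only $|\kappa|$. So in cases (a)–(c) the integral formula for $P_\beta f$ converges absolutely almost everywhere for every $f\in L^p_\alpha$, and it defines the bounded extension. The operator remains bounded when its kernel is replaced by the modulus of the kernel.
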